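\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Short Proof of the Phase Transition in Laminated Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pechersky, Petrova and Pirogov proved that a stack of identical lattice models with the
Peierls property, coupled by a strong Potts interaction, has a Pirogov--Sinai phase diagram
at any temperature. A short self-contained proof of this theorem is given. It deals with
external contours only, and it uses no cluster expansion, no equation in a space of contour
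functionals and no division of contours into small and large ones.
\end{abstract}

\section{Introduction}

The subject of this paper is the theorem of Pechersky, Petrova and Pirogov \cite{PPP} on
\emph{laminated models}. Such a model consists of copies of a $d$-dimensional lattice model
with $r$ periodic ground states and the Peierls property, neighbouring copies being coupled
by a Potts interaction of strength $\lambda$. The theorem says that at any temperature, once
$\lambda$ is large, the phase diagram has the form which Pirogov and Sinai \cite{PS} found
at low temperatures.

The proof in \cite{PPP} follows \cite{PS}. It relies on the theory of abstract contour
models and solves a fixed point equation in a space of contour functionals. One could use
instead the version of the theory due to Zahradn\'\i k \cite{Z}, which is now the standard
one (see \cite{BI,K,FV}, and \cite{BHW} for a recent account). There the weight of a contour
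contains a ratio of partition functions. The weights are truncated and treated by a cluster
expansion, the large contours of the unstable phases need a separate estimate, and so does
the dependence of the weights on the parameters.

Our idea is to keep only the external contours, filled in to solid \emph{droplets}, and to
give a weight $e^{-b}$ to each point not covered by them. We take the largest $b$ for which
the partition function in every volume $V$ is at least $e^{-|\partial V|}$. With this choice
the Peierls estimate is immediate, and maximality forces the upper bound $e^{|\partial V|}$
as well (Lemma~\ref{surface}). A phase is stable when its ground state energy equals $b$.
An unstable phase has a larger energy, so the upper bound holds for it by monotonicity, and
nothing else has to be known about it. The weight of a droplet is a plain sum of Boltzmann
factors, so its dependence on the parameters is evident.

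Several ingredients are borrowed. The vertical aggregation is from \cite{PPP} and the
decomposition by external contours is from \cite{PS}. Capping the weights and then showing
by induction that the cap is not needed is the idea of \cite{Z}. An induction with an
extremally chosen parameter appears, for the contour models of \cite{PS}, in the note of
Koteck\'y and Preiss \cite{KP}. The exchange of clusters between two independent copies is
due to van den Berg \cite{vdB}, the telescoping in lexicographic order is that of Gamarnik
and Katz \cite{GK}, and the proof of Lemma~\ref{topology} is Tim\'ar's \cite{T}. Other
probabilistic substitutes for the cluster expansion can be found in \cite{FFG,DMPV,Sa}.
What appears to be new is the above choice of $b$ and the resulting proof by droplets alone.
No result of these papers is used without proof.

Section 2 describes the model and Section 3 states the theorem. The proof occupies
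Section 4.

\section{Definitions}

Let $d\ge1$ and $n=d+1$. For a vector $x$, $|x|$ is the maximum norm, and for a set $V$,
$|V|$ is its cardinality. Lattice points $x,y$ are \emph{adjacent} if $|x-y|=1$, and
connectedness refers to this adjacency. Two sets are \emph{distant} if the distance between
them exceeds $1$. We write $\partial V$ for the set of points of $V$ adjacent to the
complement $V^c$. Spins take values in a finite set $S$. Two configurations are \emph{equal
almost everywhere} if they differ at finitely many sites.

\subsection{Horizontal model}

A \emph{horizontal Hamiltonian} is a formal sum $H_g(s)=\sum_{i\in\Z^d}\Phi^g_i(s)$,
$s\in S^{\Z^d}$. Here $\Phi_i^g$ depends only on the spins within distance $R$ of $i$, and
the potential is \emph{periodic}, that is, invariant under a subgroup of translations of
finite index. For $s,s'$ equal almost everywhere put
$H_g(s,s')=\sum_i[\Phi^g_i(s)-\Phi^g_i(s')]$. A periodic configuration $s'$ is a
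\emph{ground state} if $H_g(s,s')\ge0$ for all such $s$.

Suppose that there are finitely many ground states $s_1,\dots,s_r$, all invariant under a
subgroup of index $N$. A cube $\{j:|j-i|\le N\}$ is \emph{frustrated} for $s$ if $s$
coincides on it with no ground state. Let $B_g(s)$ be the union of the frustrated cubes.

\begin{definition}
The \emph{Peierls condition} holds if there is $\theta>0$ such that
\begin{equation}\label{peierls}
H_g(s,s_q)\ge\theta|B_g(s)|
\end{equation}
for every $q$ and every $s$ equal to $s_q$ almost everywhere.
\end{definition}

\subsection{Laminated model}

The \emph{laminated model} has configurations $s\in S^{\Z^d\times\Z}$ and the potential
\begin{equation}\label{potential}
\Phi_{i,t}(s)=\Phi^g_i(s(\cdot,t))+\frac\lambda2
\bigl(\mathbf 1_{s(i,t)\ne s(i,t+1)}+\mathbf 1_{s(i,t)\ne s(i,t-1)}\bigr).
\end{equation}
Its relative Hamiltonian is $H(s,s')=\sum_{i,t}[\Phi_{i,t}(s)-\Phi_{i,t}(s')]$. The
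configuration equal to $s_q$ in every layer is again denoted by $s_q$ and called a ground
state.

The \emph{Gibbs distribution} in a finite volume with boundary condition $\bar s$, at
inverse temperature $\beta$, gives probabilities proportional to $e^{-\beta H(s,\bar s)}$ to
the configurations $s$ equal to $\bar s$ outside the volume. A \emph{limiting Gibbs
distribution} is a probability measure on $S^{\Z^n}$ which has these as its conditional
distributions in all finite volumes.

\begin{definition}
A \emph{pure thermodynamical phase} is an extreme point of the set of all periodic limiting
Gibbs distributions.
\end{definition}

\section{Main result}

Let $H^0$ be a horizontal Hamiltonian with ground states $s_1,\dots,s_r$ which satisfies the
Peierls condition. Let $H_1,\dots,H_{r-1}$ be further horizontal Hamiltonians, and let
$e_k^q$ be the energy per site of $s_q$ for $H_k$. The family
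\begin{equation}\label{family}
H_g=H^0+\sum_{k=1}^{r-1}\mu_kH_k
\end{equation}
is \emph{non-degenerate} if the vectors $(e_k^1,\dots,e_k^r)$, $1\le k\le r-1$, together
with $(1,\dots,1)$ form a basis of $\R^r$. Denote by $H(\mu)$ the laminated Hamiltonian
given by \eqref{potential} and \eqref{family}, and put
$$O_r=\{a\in\R^r:\ \min_q a_q=0\}.$$

\begin{theorem}[\cite{PPP}]\label{main}
Let the family \eqref{family} be non-degenerate. For every $\beta>0$ there is
$\lambda_0(\beta)>0$ such that the following holds for all $\lambda>\lambda_0(\beta)$. There
is a homeomorphism $J=J(\beta,\lambda)$ of a neighbourhood $U$ of the origin in $\R^{r-1}$
onto a neighbourhood $A$ of the origin in $O_r$ such that, for $\mu\in U$ and $a=J(\mu)$,
the Hamiltonian $H(\mu)$ has a pure thermodynamical phase $P^q$ for every $q$ with $a_q=0$.
These phases are different.
\end{theorem}

The phase $P^q$ will be the limit of Gibbs distributions with boundary condition $s_q$. The
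neighbourhood $U$ that we obtain depends neither on $\beta$ nor on $\lambda$.

\section{Proof of Theorem \ref{main}}

\subsection{Aggregation}

All ground states have the same energy per site for $H^0$. Otherwise, inserting a large cube
of one of them into another would give a negative relative energy. Subtracting a constant,
we assume that this energy is zero.

Fix a multiple $L\ge R$ of $N$ such that all the potentials are invariant under $L\Z^d$. The
ground states are then invariant under $L\Z^d$ too. Let $l$ be a positive integer, to be
chosen in \eqref{choice}. Divide the lattice into \emph{blocks}, the translates of
$[0,L)^d\times[0,l)$ by the group $\widetilde\Z=L\Z^d\times l\Z$, and identify the blocks
with the points of $\Z^n$ in the natural way. From now on subsets of $\Z^n$ are sets of
blocks. The \emph{neighbourhood} of a block $x$ is the union of the $3^n$ blocks $y$ with
$|y-x|\le1$.

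\begin{definition}
A block is \emph{$q$-regular} for $s$, or regular of type $q$, if $s=s_q$ on its
neighbourhood. The \emph{boundary} $B(s)$ is the set of blocks which are not regular of any
type.
\end{definition}

Different ground states differ on every block, so adjacent regular blocks have the same
type.

We add a constant $p$ to the potential, which does not change the Gibbs distributions, and
put
$$h_q=\beta lL^d\Bigl(p+\sum_k\mu_ke_k^q\Bigr),\qquad q=1,\dots,r.$$
By non-degeneracy, $(\mu,p)\mapsto h$ is a linear bijection of $\R^r$, so we may use $h$ as
the parameter. Let $E^h_x(s)$ be the sum of $\beta(\Phi_{i,t}(s)+p)$ over the sites of the
block $x$, and let $E^h_V=\sum_{x\in V}E^h_x$. The energy $E_x^h$ depends only on the spins
in the neighbourhood of $x$, and it equals $h_q$ if $x$ is $q$-regular. Moreover,
\begin{equation}\label{K}
|E^h_x(s)-E^{h'}_x(s)|\le K|h-h'|,
\end{equation}
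where $K\ge1$ depends only on the family \eqref{family}, since the factor $\beta lL^d$ is
common to both sides. Put
$$\rho=\frac{\beta\theta l}{2\cdot3^nK},\qquad
\lambda_0=\theta l+\frac{\log(l|S|)}{\beta},$$
and assume from now on that $\lambda>\lambda_0$.

\begin{lemma}\label{energy}
Let $|h|\le\rho$ and let $M\subset\Z^n$ be finite and non-empty. Then
$$\sum_\sigma e^{-E^h_M(\sigma)}\le(e|S|)^{L^d|M|}\,e^{-K\rho|M|},$$
where the sum is over the configurations $\sigma$ that equal a ground state almost
everywhere and have $B(\sigma)=M$.
\end{lemma}

\begin{proof}
Let $N_v$ be the number of \emph{broken} vertical bonds, those with
$\sigma(i,t)\ne\sigma(i,t+1)$, and let $N_g=\sum_t|B_g(\sigma(\cdot,t))|$. Suppose that the
neighbourhood of $x\in M$ contains no broken bond. Then all its layers carry the same
pattern. This pattern contains a frustrated cube: neighbouring non-frustrated cubes carry
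the same ground state, so otherwise $x$ would be regular. Thus the neighbourhood of each
$x\in M$ contains a broken bond or at least $l$ of the sites counted by $N_g$, and so
$|M|\le3^n(N_v+N_g/l)$.

For $h=0$ regular blocks have zero energy, so $E_M^0(\sigma)$ is $\beta$ times the whole
relative energy of $\sigma$. Applying \eqref{peierls} in each layer, we get
$$E^0_M(\sigma)\ge\beta\theta N_g+\beta\lambda N_v\ge2K\rho|M|+N_v\log(l|S|).$$
Hence $e^{-E^h_M(\sigma)}\le e^{-K\rho|M|}(l|S|)^{-N_v}$ by \eqref{K}.

The restriction of $\sigma$ to $M$ determines $\sigma$, because the type is constant on each
component of $M^c$ and can be read from an adjacent block of $M$. The set $M$ consists of
$L^d|M|$ columns of height $l$. If we count only the bonds inside these columns, the sum of
$(l|S|)^{-N_v}$ factorizes, and each column gives at most $|S|(1+1/l)^{l-1}\le e|S|$.
\end{proof}

\subsection{Droplets}

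\begin{definition}
A \emph{droplet} is a finite non-empty connected subset of $\Z^n$ whose complement is
connected.
\end{definition}

\begin{lemma}\label{topology}
If $D\subset\Z^n$ and $D^c$ are connected, then so is $\partial D$.
\end{lemma}

\begin{proof}
Suppose that $\partial D$ is the union of two non-empty distant sets $X$ and $Y$. Colour red
the edges of the adjacency graph that join $X$ to $D^c$. Every triangle has zero or two red
edges. Every closed path is a sum modulo $2$ of triangles: replace the diagonal steps by
coordinate steps and fill the result with unit squares. So every closed path has an even
number of red edges. But a path going from $X$ to $Y$ through $D^c$ and returning inside $D$
has exactly one.
\end{proof}

We now fix the constants. The number of connected sets of a given size containing the origin
grows at most exponentially, so there is $c=c(n)$ with $\sum_{M\ni0}e^{-c|M|}\le1$, the sum
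being over finite connected sets. A droplet $D$ is determined by the connected set
$\partial D$ and lies in the smallest box containing it, so $|D|\le|\partial D|^n$. Put
$\eps(D)=e^{-(\tau-1)|\partial D|}$. Since $|D|$ translates of $D$ contain the origin,
$$\sum_{D\ni0}|D|\,\eps(D)\le\sum_{M\ni0}|M|^{2n}e^{-(\tau-1)|M|}.$$
We can therefore fix $\tau\ge2$ so that
\begin{equation}\label{delta}
\delta:=2\cdot3^n\sum_{D\ni0}|D|\,\eps(D)\le\frac1{4K}\le\frac14 .
\end{equation}
Then we fix $l=l(\beta)$ so large that
\begin{equation}\label{choice}
\rho>4,\qquad K\rho\ge\tau+c+3^n+L^d\log(e|S|).
\end{equation}
This determines $\lambda_0(\beta)$.

\subsection{Partition functions}

A \emph{family} in a finite set $V$ is a collection $\omega$, possibly empty, of pairwise
distant droplets contained in $V$. We denote their union by $[\omega]$. For a function
$z\ge0$ on droplets and $b\in\R$, put
\begin{equation}\label{Xi}
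\Xi(V|z,b)=\sum_{\omega\text{ in }V}e^{-b|V\setminus[\omega]|}\prod_{D\in\omega}z(D).
\end{equation}
This is a non-increasing function of $b$.

Let $\mathcal R_q(V)$ be the set of configurations for which all blocks outside $V$ are
$q$-regular. Equivalently, $s=s_q$ on $V^c\cup\partial V$. For a droplet $D$, let
$\mathcal L_q(D)$ be the set of those $s\in\mathcal R_q(D)$ for which
$\partial D\subset B(s)$. Define
$$Z^h_q(V)=\sum_{s\in\mathcal R_q(V)}e^{-E^h_V(s)},\qquad
\zeta^h_q(D)=\sum_{s\in\mathcal L_q(D)}e^{-E^h_D(s)}.$$

\begin{lemma}\label{recursion}
{\rm a)} For every droplet $V$ we have $Z^h_q(V)=\Xi(V|\zeta^h_q,h_q)$.

{\rm b)} Let $|h|\le\rho$ and let $D$ be a droplet. If $Z^h_m(I)\le e^{|\partial I|}$ for
all $m$ and all droplets $I$ with $|I|<|D|$, then $\zeta^h_q(D)\le e^{-\tau|\partial D|}$
for all $q$.
\end{lemma}

\begin{proof}
a) For $s\in\mathcal R_q(V)$ let $\Ext$ be the component of the set of $q$-regular blocks
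that contains $V^c$. The components of $\Ext^c$ are all adjacent to $\Ext$, so they are
droplets, and they form a family $\omega$ in $V$. Let $D\in\omega$. A block of $\partial D$
is adjacent to $\Ext$ without belonging to it, so it carries $s_q$ and lies in $B(s)$. Let
$s_D$ equal $s$ on $D$ and $s_q$ elsewhere. It agrees with $s$ on the neighbourhood of every
block of $D$. Hence $s_D\in\mathcal L_q(D)$ and
$$E^h_V(s)=h_q|V\setminus[\omega]|+\sum_{D\in\omega}E^h_D(s_D).$$

Conversely, take a family $\omega$ in $V$ and any $s_D\in\mathcal L_q(D)$, $D\in\omega$. Let
$s$ equal $s_D$ on each $D$ and $s_q$ elsewhere. The blocks of $[\omega]^c$ are $q$-regular
and those of each $\partial D$ are not. The set $[\omega]^c$ is connected, since a path
crossing $D$ can be diverted along $\partial(D^c)$, which misses $[\omega]$ and is connected
by Lemma~\ref{topology}. So $\Ext=[\omega]^c$. Thus $s\mapsto(\omega,(s_D))$ is a bijection,
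and a) follows.

b) For $s\in\mathcal L_q(D)$ let $M\subset D$ be the component of $B(s)$ that contains the
connected set $\partial D$. Each component $I$ of $D\setminus M$ is a component of $M^c$,
and hence a droplet smaller than $D$. The blocks of $\partial I$ are adjacent to $M$, so
$\sum_I|\partial I|\le3^n|M|$. For the same reason they are regular, and by
Lemma~\ref{topology} they have a common type $m=m(I)$. Thus $s=s_m$ on
$\partial I\cup\partial(I^c)$.

Let $s_I\in\mathcal R_m(I)$ equal $s$ on $I$ and $s_m$ elsewhere. Let $\sigma$ be obtained
from $s$ by putting $s_{m(I)}$ on every $I$. Then
$$B(\sigma)=M,\qquad E^h_D(s)=E^h_M(\sigma)+\sum_IE^h_I(s_I).$$
The configuration $\sigma$ determines the sets $I$ and their types, and together with the
$s_I$ it determines $s$. Summation over the $s_I$ gives
$\prod_IZ^h_{m(I)}(I)\le e^{3^n|M|}$. Summing next over $\sigma$ by Lemma~\ref{energy} and
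\eqref{choice}, and then over connected $M$, we get
$$\zeta^h_q(D)\le\sum_{M\supset\partial D}e^{-(\tau+c)|M|}\le e^{-\tau|\partial D|}.$$
This proves b).
\end{proof}

\subsection{Droplet models}

This subsection does not refer to the spin model. Call a function $z$ on droplets
\emph{admissible} if it is translation invariant and $0\le z(D)\le e^{-\tau|\partial D|}$.

\begin{definition}\label{defb}
For an admissible $z$, let $b(z)$ be the largest $b$ such that
$$\Xi(V|z,b)\ge e^{-|\partial V|}\quad\text{for all finite }V\subset\Z^n.$$
\end{definition}

The condition is closed in $b$. It holds for $b=0$ because of the empty family, and it fails
for $b>2$ when $V$ is a single point. So $b(z)$ exists and $0\le b(z)\le2$.

Fix an admissible $z$ and write $b=b(z)$ and $\Xi(V)=\Xi(V|z,b)$. Let $P_V$ be the
probability distribution on families in $V$ defined by the terms of \eqref{Xi}, and let
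$\langle\cdot\rangle_V$ be the expectation. For distinct droplets $D_1,\dots,D_k$ we have
the Peierls estimate
\begin{equation}\label{rare}
P_V(D_1,\dots,D_k\in\omega)\le\prod_j\frac{z(D_j)}{\Xi(D_j)}\le\prod_j\eps(D_j).
\end{equation}
Indeed, replacing each $D_j\in\omega$ by an arbitrary family in $D_j$ produces a family in
$V$, from which $\omega$ and the inserted families can be recovered. This gives the first
inequality, and Definition~\ref{defb} gives the second. In particular,
\begin{equation}\label{covered}
P_V(x\in[\omega])\le\delta .
\end{equation}

In the next lemma the droplets of $\omega$ may carry \emph{marks}. Given $\omega$, these are
independent, and the law of the mark of $D$ depends only on $D$. A function is
\emph{supported on} $X$ if it is determined by the marked droplets that meet $X$.

\begin{lemma}\label{exchange}
There is a symmetric translation invariant function $G\ge0$ with $\sum_yG(x,y)\le2\delta$
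which has the following property. Let $X\subset V\subset V'$ be finite, and let $Y$ contain
all points of $V$ adjacent to $V'\setminus V$. If $f$ and $g$ take values in $[0,1]$ and are
supported on $X$ and $Y$ respectively, then
$$\bigl|\langle fg\rangle_{V'}-\langle f\rangle_V\langle g\rangle_{V'}\bigr|
\le\sum_{x\in X}\sum_{y\in Y}G(x,y).$$
\end{lemma}

\begin{proof}
Take independent marked families $\omega$ and $\omega'$ with laws $P_V$ and $P_{V'}$. Let
$C$ be the union of those components of $[\omega]\cup[\omega']$ that meet $X$. If
$C\cap Y=\varnothing$, then $C\subset V$, and we can exchange the marked droplets lying in
$C$ between $\omega$ and $\omega'$. This is a measure preserving involution of the event
$\{C\cap Y=\varnothing\}$, and it turns $f(\omega')g(\omega')$ into $f(\omega)g(\omega')$.
So the left-hand side is at most the probability that $C$ meets $Y$.

A \emph{chain} from $x$ to $y$ is a sequence of distinct droplets $D_1,\dots,D_k$ with
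$x\in D_1$ and $y\in D_k$, in which consecutive droplets are not distant. If $C$ meets $Y$,
then $\omega\cup\omega'$ contains a chain from $X$ to $Y$. By \eqref{rare}, it contains a
given chain with probability at most $\prod_j2\eps(D_j)$. Let $G(x,y)$ be the sum of these
products over all chains from $x$ to $y$. Summation over $y$ gives a factor $|D_k|$. By
\eqref{delta}, the sum of $2|D'|\eps(D')$ over the droplets $D'$ not distant from a set $D$
is at most $\delta|D|$. Summing over $D_k,\dots,D_1$ in turn, we get
$\sum_yG(x,y)\le\sum_{k\ge1}\delta^k\le2\delta$.
\end{proof}

The following lemma is the main step of the proof.

\begin{lemma}\label{surface}
For admissible $z$ and finite $V$ we have $|\log\Xi(V|z,b(z))|\le|\partial V|$.
\end{lemma}

\begin{proof}
The lower bound holds by definition. For $x\in V$ put
$$\pi(V,x)=P_V(x\notin[\omega])=e^{-b}\,\frac{\Xi(V\setminus\{x\})}{\Xi(V)}\ge\frac34 .$$
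Let $\succeq$ be the lexicographic order and $V_x=\{y\in V:y\succeq x\}$. Removing the
points of $V$ one at a time gives
$$\log\Xi(V)=\sum_{x\in V}\bigl(-b-\log\pi(V_x,x)\bigr).$$
Let $Q_k=\{y\succeq0:|y|\le k\}$ and let $\pi_*$ be a limit point of $\pi(Q_k,0)$. For large
$k$ the set $x+Q_k$ contains $V_x$, and its remaining points lie outside $V$. Apply
Lemma~\ref{exchange} to these two sets with $X=\{x\}$, $Y=\partial V$ and $g=1$. By
translation invariance,
$$|\pi(V_x,x)-\pi_*|\le\sum_{y\in\partial V}G(x,y).$$
The logarithm is $2$-Lipschitz on $[3/4,1]$. So the constant $\kappa=-b-\log\pi_*$ satisfies
$$\bigl|\log\Xi(V)-\kappa|V|\bigr|\le4\delta|\partial V|\le|\partial V|
\quad\text{for all }V.$$
If $\kappa>0$, then $\Xi(V|z,b+\kappa)\ge e^{-\kappa|V|}\,\Xi(V)\ge e^{-|\partial V|}$ for
all $V$, which contradicts the maximality of $b$. Hence $\kappa\le0$, and the upper bound
follows.
\end{proof}

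\begin{lemma}\label{lipschitz}
Let $z,z'$ be admissible and let $\eta\ge0$. If $z'(D)\ge e^{-\eta|D|}z(D)$ for all $D$,
then $b(z)-b(z')\le2\delta\eta$.
\end{lemma}

\begin{proof}
We may assume that $\Delta=b(z)-b(z')$ is positive. By Lemma~\ref{surface}, Jensen's
inequality and \eqref{covered},
$$2|\partial V|\ge\log\frac{\Xi(V|z',b(z'))}{\Xi(V|z,b(z))}
\ge\log\bigl\langle e^{\Delta|V\setminus[\omega]|-\eta|[\omega]|}\bigr\rangle_V
\ge\bigl(\Delta(1-\delta)-\eta\delta\bigr)|V|.$$
Taking large cubes for $V$, we get $\Delta(1-\delta)\le\eta\delta$.
\end{proof}

\subsection{Phase diagram}

For every $h\in\R^r$ define
$$z^h_q(D)=\min\{\zeta^h_q(D),\,e^{-\tau|\partial D|}\},\qquad
b_q(h)=b(z^h_q),\qquad a_q(h)=h_q-b_q(h).$$
The functions $z_q^h$ are admissible, and $z^{h'}_q(D)\ge e^{-K|h-h'||D|}z^h_q(D)$ by
\eqref{K}. Lemma~\ref{lipschitz} and \eqref{delta} give
\begin{equation}\label{half}
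|b_q(h)-b_q(h')|\le\tfrac12|h-h'|.
\end{equation}

\begin{lemma}\label{cap}
If $|h|\le\rho$ and $a(h)\in O_r$, then $z^h_q=\zeta^h_q$ for all $q$.
\end{lemma}

\begin{proof}
We use induction on the size of the droplet $D$. Suppose that the equality holds for all $q$
on the droplets smaller than $D$, and let $I$ be such a droplet. Since $h_m\ge b_m(h)$ for
every $m$, Lemmas~\ref{recursion}a) and~\ref{surface} give
$$Z^h_m(I)=\Xi(I|z^h_m,h_m)\le\Xi(I|z^h_m,b_m(h))\le e^{|\partial I|}.$$
By Lemma~\ref{recursion}b), $\zeta^h_q(D)\le e^{-\tau|\partial D|}$ for all $q$, as
required.
\end{proof}

We now construct $J$. By \eqref{half} and the contraction principle, $h\mapsto a(h)$ is a
homeomorphism of $\R^r$. For a given $\mu$ we have $h=\hat h+(u,\dots,u)$, where
$\hat h_q=\beta lL^d\sum_k\mu_ke_k^q$ and $u=\beta lL^dp$ is free. The condition
$a(h)\in O_r$ reads
$$u=\max_q\bigl[b_q(\hat h+(u,\dots,u))-\hat h_q\bigr].$$
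The right-hand side is $\frac12$-Lipschitz in $u$ and continuous in $\mu$. So the equation
has a unique solution, and it depends continuously on $\mu$. Let $h(\mu)$ be the
corresponding value of $h$, and put
$$J(\mu)=a(h(\mu)).$$
This is a homeomorphism of $\R^{r-1}$ onto $O_r$. Its inverse sends a point of $O_r$ to the
$\mu$-coordinates of its preimage under the map $h\mapsto a(h)$.

Let
$$U=\{\mu:\ |\hat h_q-\hat h_m|<\rho/2\ \text{ for all }q,m\}.$$
This is an open neighbourhood of the origin. It does not depend on $\beta$ or $\lambda$,
since $\hat h$ and $\rho$ are both proportional to $\beta l$. If $J(\mu)=0$, then all the
$h_q(\mu)$ lie in $[0,2]$, so $\mu\in U$ because $\rho>4$. Hence $A=J(U)$ is an open
neighbourhood of the origin in $O_r$. For any $\mu\in U$ at least one $h_q(\mu)$ lies in
$[0,2]$. Therefore $|h(\mu)|\le2+\rho/2\le\rho$, and Lemma~\ref{cap} applies to $h(\mu)$.

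\subsection{Pure phases}

Let $\mu\in U$, $h=h(\mu)$ and $a_q(h)=0$. Then $z=\zeta^h_q$ is admissible and $h_q=b(z)$.
Let $V$ be a cube of blocks. The Gibbs distribution in $V\setminus\partial V$ with boundary
condition $s_q$ has the weights $e^{-E^h_V(s)}$, $s\in\mathcal R_q(V)$. By the bijection in
the proof of Lemma~\ref{recursion}a), it is the droplet model $P_V$ with the marks $s_D$. A
function of the spins in a finite set $X$ of blocks is supported on $X$. Let $f$ and $g$ be
functions of finitely many spins, with values in $[0,1]$.

Lemma~\ref{exchange} with $g=1$ and $Y=\partial V$ shows that
$\langle f\rangle_{V'}-\langle f\rangle_V$ tends to zero as the cube $V$ exhausts $\Z^n$,
uniformly in the cubes $V'\supset V$. So the Gibbs distributions have a limit $P^q$ which
does not depend on the sequence of cubes. It is therefore invariant under $\widetilde\Z$. It
is a limiting Gibbs distribution because the interaction has finite range.

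Lemma~\ref{exchange} with $V=V'$ bounds the covariance of $f$ and $g$ under $P^q$ by
$\sum_{x\in X,\,y\in Y}G(x,y)$, where $X$ and $Y$ are their supports. This tends to zero
when $g$ is shifted to infinity. Thus $P^q$ is mixing under $\widetilde\Z$, and hence
ergodic under each of its subgroups of finite index. If $P^q$ is a proper convex combination
of two periodic measures, then both are invariant under one such subgroup, so both equal
$P^q$. Hence $P^q$ is a pure thermodynamical phase.

Finally, by \eqref{covered} a given block is $q$-regular with $P^q$-probability at least
$3/4$. So the phases with different $q$ are different. Theorem~\ref{main} is proved. \qed

\begin{remark}
The condition $a_q=0$ singles out exactly those boundary conditions that are felt in the
bulk, in the sense that $\Ext$ occupies a positive fraction of a large cube $V$. Indeed, let
$\mu\in U$, $h=h(\mu)$, $a_q>0$ and $a_m=0$. Under the boundary condition $s_q$ the mean of
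$e^{a_q|V\cap\Ext|}$ equals $\Xi(V|\zeta^h_q,b_q(h))/Z^h_q(V)$. This is
$e^{O(|\partial V|)}$ by Lemma~\ref{surface}, because $Z^h_q(V)$ and $Z^h_m(V)$ differ by a
factor $e^{O(|\partial V|)}$. So the mean of $|V\cap\Ext|$ is $O(|\partial V|)$. As in
\cite{PPP}, the classification of all periodic Gibbs distributions is not considered here;
see \cite{Z} for that question.
\end{remark}

\end{document}
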